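\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Bourgain--Brezis estimates in non-critical spaces]{Optimal Bourgain--Brezis estimates in non-critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorem of Bourgain and Brezis on the equation $\dv Y=f$ does not depend on criticality. Suppose that $f$ is the divergence of a bounded field and lies in $L^p$, $1<p<\infty$, or in any rearrangement invariant (r.i.) space with nontrivial Boyd indices. Then a single solution is bounded and has its gradient in that space, and each of the two norms is optimal up to a constant. For the exterior derivative on $\ell$-forms and the spaces $\dot F^s_{p,r}$, $s>0$, the same principle holds if and only if $sp>n-\ell$. By duality, we find the exact range of exponents for a sum space estimate proposed by Bourgain and Brezis, and we extend the mixed norm embedding of Gagliardo and Nirenberg to functions whose gradient is integrable only up to an error of negative order.
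\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$, and write $p'$ for the conjugate exponent of $p$. Gagliardo~\cite{Ga} and Nirenberg~\cite{Ni} derived the endpoint case of Sobolev's theorem from an estimate in a mixed norm, which Fournier~\cite{Fo} later compared with the Lorentz norms. For functions vanishing at infinity, their results read
\begin{align}\label{GN}
\dot W^1L^1(\R^n)\hookrightarrow\mathcal R(L^1,L^\infty)\hookrightarrow L^{n',1}(\R^n)\hookrightarrow L^{n'}(\R^n)
\end{align}
(the spaces are defined in Section~\ref{sec:prel}). Clavero and Soria~\cite{CS}, building on Kerman and Pick~\cite{KP}, found the optimal form of the first embedding for every r.i.\ Sobolev space on a cube. The passage from the endpoint to a general space rests on a theorem of DeVore and Scherer~\cite{DS} (see also \cite{Bo}). In its homogeneous form, it says that a splitting of a gradient can be replaced by a splitting into gradients: for $1<p\le\infty$,
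\begin{align}\label{DS}
\nabla u=g+h\ \Longrightarrow\ u=u_1+u_2,\quad \|\nabla u_1\|_1\lesssim\|g\|_1,\quad\|\nabla u_2\|_p\lesssim\|h\|_p.
\end{align}

Bourgain and Brezis~\cite{BB1} discovered that the embedding into $L^{n'}$ tolerates an error $h$ of negative order:
\begin{align}\label{BB}
\|u\|_{n'}\lesssim\|\nabla u\|_{L^1+\dot W^{-1,n'}}.
\end{align}
Equivalently, for $f\in L^n$ the equation $\dv Y=f$ has a solution in $L^\infty\cap\dot W^{1,n}$. A bounded solution is given by \eqref{GN} and duality, and a solution in $\dot W^{1,n}$ by singular integrals, so the difficulty is to have both properties at once. The theorem was extended to Hodge systems in \cite{BB2}, and to other critical spaces by Maz'ya~\cite{Ma}, by Bousquet, Mironescu and Russ~\cite{BMR}, and by Bousquet, Russ, Wang and Yung~\cite{BRWY}; see the survey \cite{VS}. Further critical spaces are treated in recent work of Ars\'enio~\cite{Ar1,Ar2}, Curc\u a~\cite{Cu}, and Dai, Deng, Shi, Wu and Yang~\cite{Dai}. Criticality means here that the space, with $s$ derivatives in $L^p$, scales like $L^\infty$; that is, $sp=n$.

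In connection with the lifting of circle valued maps, it was also asked in \cite{BB1} whether the non-critical estimate
\begin{align}\label{BBq}
\|u\|_{W^{1,1}+H^{1/2}}\lesssim\|\nabla u\|_{L^1+H^{-1/2}}
\end{align}
holds for functions of mean zero. This would be a version of \eqref{DS} across different orders of smoothness. A counterexample has recently been given by Zhang~\cite{Zh}.

These results lead to a general question. If an underdetermined system has a bounded solution, and also a solution in a space $\X$ of smooth functions, does it have one solution with both bounds? We are not aware of a positive result with $0<sp<n$, where the existence of a bounded solution is a real restriction on the data. We answer the question for all Hodge systems in the Triebel--Lizorkin scale, and for the divergence in the r.i.\ scale.

Sections~\ref{sec:prel} and \ref{sec:op} contain what we need about function spaces and about operators of constant rank.

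Section~\ref{sec:main} contains the main results. Theorem~\ref{main} gives a sufficient condition for a general operator. For the divergence it says that, for every r.i.\ space $X$ with nontrivial Boyd indices and every bounded field $U$ with $\dv U\in X$, there is a field $Y$ with
\begin{align*}
\dv Y=\dv U,\qquad\|Y\|_\infty\lesssim\|U\|_\infty,\qquad\|\nabla Y\|_X\lesssim\|\dv U\|_X.
\end{align*}
In Theorem~\ref{sharp} we prove that, for the exterior derivative on $\ell$-forms and $\X=\dot F^s_{p,r}$, with $s>0$ and $1<p<\infty$, the answer is affirmative if and only if
\begin{align*}
sp>n-\ell.
\end{align*}
For instance, the curl in $\R^3$ has this property in $\dot W^{1,p}$ exactly when $p>2$.

In Section~\ref{sec:sum} we return to Sobolev embeddings. We prove that, for $s>0$ and $1<p<\infty$,
\begin{align*}
\|u\|_{\dot{BV}+\dot W^{1-s,p'}}\lesssim\|\nabla u\|_{L^1+\dot W^{-s,p'}}\quad\Longleftrightarrow\quad sp>1.
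\end{align*}
Thus the exponents in \eqref{BBq} lie exactly on the boundary of the range of validity. The same threshold appears in the interpolation theory of $BV$ of Cohen, Dahmen, Daubechies and DeVore~\cite{CDDD}. We deduce a mixed norm embedding that contains both \eqref{GN} and \eqref{BB}, and a Korn inequality for incompatible fields with a rotation of bounded variation.

The proof does not use the approximation lemma of \cite{BB1,BB2}. From Ayoush, Stolyarov and Wojciechowski~\cite{ASW} and Stolyarov~\cite{St} we take the idea of viewing the smoothings of an integrable field as a martingale, which at each step either gains mass or has an almost constant direction. Our active cubes are principal cubes, and they play the role of the dominant frequencies in \cite{BB1,BB2}. What allows us to leave the critical line is an estimate with unbounded weights (Theorem~\ref{weighted}). It pays for switching between the two given solutions, scale by scale and as often as needed.

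We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the spaces and operators but not on the functions, and $A\approx B$ if also $B\lesssim A$. The cube concentric with $Q$ and $t$ times larger is $tQ$. The spectrum of a distribution is the support of its Fourier transform.

\section{Preliminaries}\label{sec:prel}

Functions are defined on $\R^n$ and take values in finite dimensional Euclidean spaces. We denote by $\M$ the space of finite measures, and put $\|u\|_{\dot{BV}}=\|\nabla u\|_\M$. The mixed norm in \eqref{GN} is
\begin{align*}
\|u\|_{\mathcal R(L^1,L^\infty)}=\sum_{k=1}^n\int_{\R^{n-1}}\operatorname*{ess\,sup}_{x_k\in\R}|u(x)|\,d\widehat x_k,
\end{align*}
where $\widehat x_k$ is $x$ with its $k$th coordinate deleted. We write $M$ for the uncentered maximal operator over cubes, and $M_qf=(M|f|^q)^{1/q}$.

For r.i.\ spaces we follow \cite{BS}. The associate space of $X$ is $X'$, and the Boyd indices are normalized so that both equal $1/p$ for $L^{p,q}$. \emph{All r.i.\ spaces $X$ below are assumed to satisfy $0<\underline\alpha_X\le\overline\alpha_X<1$}; then so does $X'$. Boyd's theorem \cite[Section~III.5]{BS} states that if $1/p_1<\underline\alpha_X\le\overline\alpha_X<1/p_0$, then $X\hookrightarrow L^{p_0}+L^{p_1}$, and every sublinear operator bounded on $L^{p_0}$ and $L^{p_1}$ is bounded on $X$. Hence $M$ and the Mikhlin multipliers are bounded on $X$ and $X'$, and $M_q$ is bounded on $X$ if $q\overline\alpha_X<1$. We put $\|F\|_{\dot W^1X}=\|\nabla F\|_X$.

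Let $R\geq2$ be an integer and let $\delta_j=R^{-j}$, $j\in\mathbb Z$. Fix a real radial function $\sigma\in C_c^\infty$, equal to $1$ near the origin and supported in $|\xi|\le c_n=1/(24\sqrt n)$. We use the Fourier multipliers
\begin{align*}
S_j=\sigma(\delta_jD),\qquad\Delta_j=S_{j+1}-S_j,\qquad P_J=S_J-S_{-J},
\end{align*}
and the kernels $K_j(x)=\delta_j^{-n}(1+|x|/\delta_j)^{-n-1}$. Note that $K_j*|f|\lesssim Mf$, and that $|a(\delta_jD)f|\lesssim K_j*|f|$ for each $a\in C_c^\infty$. For $s>0$, $1<p<\infty$ and $1\le r\le\infty$, the space $\dot F^s_{p,r}$ consists of the tempered distributions with finite seminorm
\begin{align*}
\|F\|_{\dot F^s_{p,r}}=\big\|\,\|(\delta_j^{-s}\Delta_jF)_j\|_{\ell^r}\big\|_p.
\end{align*}
Different values of $R$ give equivalent seminorms. The space $\dot W^{s,p}$ corresponds to $r=2$ if $s$ is an integer, and to $r=p$ otherwise; see \cite[Chapter~5]{Tr}.

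\emph{The letter $\X$ always stands for $\dot F^s_{p,r}$ or for $\dot W^1X$.} In the first case we put $X=L^p$, and in the second $s=1$. We shall use three standard properties.
\begin{enumerate}[({P}1)]
\item If $a$ is smooth off the origin and homogeneous of degree $0$, then $a(D)P_J$ is bounded on $\X$, uniformly in $J$.
\item If $Y_J\to Y$ weakly-$*$ in $L^\infty$, then $\|Y\|_\X\le\liminf\|Y_J\|_\X$.
\item On functions with spectrum in a fixed compact subset of $\R^n\setminus\{0\}$, we have $\|\cdot\|_\X\approx\|\cdot\|_X$.
\end{enumerate}
For $\dot F^s_{p,r}$, (P2) is Fatou's lemma. For $\dot W^1X$, it follows from weak compactness in $L^{p_0}+L^{p_1}$ and from $X=X''$.

\begin{lemma}\label{synth}
Let $Z_j$ be finitely many smooth functions with $|\nabla^iZ_j|\le\delta_j^{s-i}a_j$ for all integers $0\le i\le s+1$. Then $\|\sum_jZ_j\|_\X\lesssim\|\sum_ja_j\|_X$.
\end{lemma}

\begin{proof}
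This is obvious for $\dot W^1X$, so it suffices to consider $\dot F^s_{p,1}$. We have $|\Delta_kZ_j|\lesssim\delta_k^i\,K_k*|\nabla^iZ_j|$. Taking $i=0$ and $i=\lfloor s\rfloor+1$, we get $\delta_k^{-s}|\Delta_kZ_j|\lesssim R^{-\epsilon|k-j|}K_k*a_j$ for some $\epsilon>0$. Hence, for $v\ge0$,
\begin{align*}
\int v\sum_{j,k}\delta_k^{-s}|\Delta_kZ_j|\lesssim\int Mv\sum_ja_j\lesssim\|v\|_{p'}\Big\|\sum_ja_j\Big\|_p,
\end{align*}
and the result follows by duality.
\end{proof}

The next lemma is the identity $(L^{t_0},L^{t_1})_{\theta,p}=L^p$, written in terms of the discrete $J$-method \cite[Sections~3.2, 3.3 and 5.2]{BL}.

\begin{lemma}\label{Jmethod}
Let $\tau>1$ and $1\le t_0<p<t_1\le\infty$. If $\|f_k\|_t\le\beta_k\tau^{k(1/p-1/t)}$ for $t=t_0,t_1$ and all $k\in\mathbb Z$, then $\|\sum_kf_k\|_p\lesssim\|(\beta_k)\|_{\ell^p}$.
\end{lemma}

\section{Operators of constant rank}\label{sec:op}

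Let $\A$ be a homogeneous differential operator of positive order, with real constant coefficients, acting on functions with values in $E$. We always assume that its symbol $\A(\xi)$ has the same rank for all $\xi\ne0$.

\begin{definition}
Let $1\le\ell\le n-1$. We say that $\A$ satisfies $(C_\ell)$ if, for every $e\in E\setminus\{0\}$, there is an $\ell$-dimensional subspace $\pi\subset\R^n$ such that $e$ is not orthogonal to $\ker\A(\xi)$ for any $\xi\in\pi\setminus\{0\}$.
\end{definition}

Condition $(C_1)$ says that the kernels $\ker\A(\xi)$ span $E$, which is the cancellation condition of the critical theory \cite{VS}. For general $\ell$, the condition comes from the $\ell$-wave cones of Arroyo-Rabasa, De Philippis, Hirsch and Rindler~\cite{ADHR}.

\begin{remark}\label{examples}
The exterior derivative on $\ell$-forms satisfies $(C_\ell)$. Indeed, $e$ is orthogonal to $\ker(\xi\wedge\cdot)=\xi\wedge\bigwedge^{\ell-1}\R^n$ exactly when the contraction $\iota_\xi e$ vanishes. Choose a coefficient $e_I\ne0$, and let $\pi$ be spanned by the coordinate directions in $I$. For $\xi\in\pi$ and $i\in I$, the coefficient of $\iota_\xi e$ with index $I\setminus\{i\}$ is $\pm\xi_ie_I$.

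In particular, the divergence satisfies $(C_{n-1})$. So does the divergence on symmetric matrix fields. In that case $e\perp\ker\A(\xi)$ means that the linear form $\xi$ divides the quadratic form $e$, and this excludes at most two lines.
\end{remark}

We need the following result of Rai\c t\u a~\cite{Ra}. For the exterior derivative one can take $\B=d$.

\begin{theorem}
There is a homogeneous differential operator $\B$ with constant coefficients, of some order $m\geq1$, such that $\operatorname{im}\B(\xi)=\ker\A(\xi)$ for all $\xi\neq0$.
\end{theorem}

We fix such a $\B$, and denote its formal adjoint by $\B^*$. From here until $R$ is fixed in the proof of Theorem~\ref{weighted}, \emph{constants denoted by $C$ and implicit constants do not depend on $R$}, whereas $C_R$ may.

\begin{lemma}\label{test}
Assume $(C_\ell)$. Let $Q$ be a unit cube, let $Q'\subset Q$ be a cube of side $1/R$, and let $e\in E$ be a unit vector. Then there is $\psi\in C_c^\infty(3Q)$ such that
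\begin{align*}
\one_{Q'}\le e\cdot\B\psi+CR^{-\ell},\qquad|\psi|+|\B\psi|\le C_R.
\end{align*}
\end{lemma}

\begin{proof}
If $R<16\sqrt n$ we take $\psi=0$, so assume the contrary. Let $P(\xi)=|\B(\xi)^Te|^2$. If $\varphi$ is a scalar function and $\psi=\B(\partial)^T(\varphi e)$, then $e\cdot\B\psi=P(\partial)\varphi$. By $(C_\ell)$, there is an $\ell$-dimensional subspace $\pi$ on which $P(\xi)\geq c|\xi|^{2m}$. The same $\pi$ serves for nearby vectors $e$, so by compactness $c>0$ can be taken independent of $e$. This makes all the estimates below uniform in $e$.

Use orthonormal coordinates $(y,z)\in\pi\times\pi^\perp$, with origin at the center of $Q'$. Then $P(\partial)=P_0(\partial_y)-T$, where $P_0$ is elliptic of order $2m$ on $\pi$, and each term of $T$ has order at most $2m-1$ in $y$. Let $b(y)$ be a standard bump function, with $0\le b\le1$, equal to $1$ for $|y|\le\sqrt n/R$ and vanishing for $|y|\geq2\sqrt n/R$. Thus $\|b\|_{L^1(\pi)}\lesssim R^{-\ell}$, and $b=0$ for $|y|\geq1/8$. Let $\eta\geq0$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put
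\begin{align*}
b_0=\eta(|D_y|)b,\qquad f=(b-b_0)(y)\,\eta(|z|),\qquad\varphi_0=\sum_{i=0}^{\ell}P_0^{-1}(TP_0^{-1})^if.
\end{align*}
Here $P_0^{-1}$ is a Fourier multiplier in $y$, which is well defined since the spectrum of $b-b_0$ avoids the origin. We have
\begin{align*}
P(\partial)\varphi_0=f-(TP_0^{-1})^{\ell+1}f.
\end{align*}
The last term is a finite sum of functions $(a(D_y)b)(y)\,\partial_z^\beta\eta(|z|)$, with $|a(\xi)|\lesssim(1+|\xi|)^{-\ell-1}$. These symbols are integrable on $\pi$, so this term is $O(R^{-\ell})$. The same is true of $b_0$.

The function $\varphi_0$ is a sum of the same kind, with smooth symbols that are homogeneous for $|\xi|\ge1$. Their kernels are smooth away from the origin, and hence each derivative of $\varphi_0$ is $O(R^{-\ell})$ for $1/4\le|y|\le1/2$. Therefore, the real function $\varphi=\eta(|y|)\varphi_0$ is supported in the interior of $3Q$ and satisfies $P(\partial)\varphi=b(y)\eta(|z|)+O(R^{-\ell})$. This gives the first inequality, and the second one is clear.
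\end{proof}

As a consequence, a field with an almost constant direction and small $\B^*g$ spreads its mass in at least $\ell$ dimensions. We write $\rho(S)=\int_S\rho$.

\begin{lemma}\label{onestep}
Assume $(C_\ell)$ and let $1<q<\infty$. Divide a cube $Q$ of side $\delta$ into $R^n$ equal cubes $Q'$. If $g$ is smooth, $\rho=|g|$, and $e\in E$ is a unit vector, then
\begin{align*}
\Big(\sum_{Q'}\rho(Q')^{q'}\Big)^{1/q'}\le CR^{-\ell/q}\rho(3Q)+C_R\int_{3Q}\big(|g|-e\cdot g+\delta^m|\B^*g|\big).
\end{align*}
\end{lemma}

\begin{proof}
By scaling, we may take $\delta=1$. Call the last integral $\varepsilon$. Lemma~\ref{test} gives
\begin{align*}
\rho(Q')\le CR^{-\ell}\rho(3Q)+\int(\rho e-g)\cdot\B\psi+\int\B^*g\cdot\psi.
\end{align*}
Since $|\rho e-g|^2=2\rho(|g|-e\cdot g)$, the middle term is at most $C_R(\rho(3Q)\varepsilon)^{1/2}$. By Young's inequality,
\begin{align*}
\max_{Q'}\rho(Q')\le CR^{-\ell}\rho(3Q)+C_R\,\varepsilon.
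\end{align*}
We also have $\sum_{Q'}\rho(Q')\le\rho(3Q)$. It remains to use that
\begin{align*}
\|\cdot\|_{\ell^{q'}}\le\|\cdot\|_{\ell^1}^{1/q'}\|\cdot\|_{\ell^\infty}^{1/q}\le R^{-\ell/q}\|\cdot\|_{\ell^1}+R^{\ell/q'}\|\cdot\|_{\ell^\infty}.
\end{align*}
\end{proof}

\section{Bounded solutions with optimal regularity}\label{sec:main}

This section deals with the following property.

\begin{definition}\label{defSS}
We say that $\A$ is simultaneously solvable in $\X$ if, whenever $U\in L^\infty$ and $F\in\X$ satisfy $\A U=\A F$, there is $Y$ such that
\begin{align}\label{SS}
\A Y=\A U,\qquad\|Y\|_\infty\lesssim\|U\|_\infty,\qquad\|Y\|_\X\lesssim\|F\|_\X.
\end{align}
\end{definition}

We first prove a weighted inequality for integrable fields. We then use it to construct $Y$, and finally we show that the resulting range of exponents cannot be enlarged.

\subsection{A weighted estimate}
Assume $(C_\ell)$, and fix $s>0$ and $1<q<\infty$ such that
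\begin{align*}
\gamma=s-(n-\ell)/q>0.
\end{align*}
Let $G\geq0$ be a nonzero function with $M_qG<\infty$ a.e. We define
\begin{align*}
G_j=\sup_{k\le j}(K_k*G^q)^{1/q},\qquad w_j=\delta_j^sG_j.
\end{align*}
Let $\mathcal D_j$ be the standard grid of cubes of side $\delta_j$. For $Q\in\mathcal D_j$, we denote by $G_Q$ and $w_Q$ the values of $G_j$ and $w_j$ at the center of $Q$. Put $H=(1+4\sqrt n)^{n+1}$. We call $Q\in\mathcal D_j$ \emph{active} if $\sup_QG_{j+1}>2H^2G_Q$, and we set
\begin{align*}
a_j=\sum_{Q\in\mathcal D_j\text{ active}}G_Q\one_{9Q}.
\end{align*}

\begin{lemma}\label{weights}
The functions $G_j$ are positive and finite, and have the following properties.
\begin{enumerate}[(i)]
\item $G_j(x)\le(1+|x-y|/\delta_j)^{n+1}G_j(y)$. In particular, $G_j(x)\le HG_j(y)$ if $x-y\in[-4\delta_j,4\delta_j]^n$.
\item $G_j\le G_{j+1}\le R^nG_j$, and $G_j\le CM_qG$.
\item $\int_QG_{j+1}^q\le C|Q|G_Q^q$ for $Q\in\mathcal D_j$.
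\item $\|\sum_ja_j\|_X\le C_R\|M_qG\|_X$ for every r.i.\ space $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le j$ we have $K_k(x-z)\le(1+|x-y|/\delta_j)^{n+1}K_k(y-z)$. Moreover, $K_{j+1}\le R^nK_j$. This gives (i), (ii), and the finiteness of $G_j$.

Let $x$ be the center of $Q$. Since $G_{j+1}^q\le G_j^q+K_{j+1}*G^q$, part (iii) follows from (i) and the estimate
\begin{align*}
\frac1{|Q|}\int_QK_{j+1}(y-z)\,dy\le CK_j(x-z).
\end{align*}
To check it, note that the left side is always at most $\delta_j^{-n}\|K_0\|_1$. If $|x-z|>2\sqrt n\delta_j$, it is also at most $C\delta_{j+1}|x-z|^{-n-1}$.

If $Q\in\mathcal D_j$ is active then, by (i), it contains a cube of $\mathcal D_{j+1}$ on which $G_{j+1}\geq2HG_Q$ and $G_j\le HG_Q$. Hence $|Q|G_Q\le R^n\int_Q(G_{j+1}-G_j)$. For $v\geq0$ we have $\int_{9Q}v\le9^n|Q|\inf_QMv$, and so
\begin{align*}
\int v\sum_ja_j\le(9R)^n\int Mv\sum_j(G_{j+1}-G_j)\le C_R\int Mv\,M_qG.
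\end{align*}
Now (iv) follows from the boundedness of $M$ on $X'$.
\end{proof}

Fix an even function $\kappa\in C_c^\infty([-3,3]^n)$, with $\kappa\geq0$ and $\int\kappa=1$, which is positive on $[-2,2]^n$. Given $J\in\mathbb N$, we put
\begin{align*}
\kappa_j=\delta_j^{-n}\kappa(\cdot/\delta_j),\qquad\varphi_j=\kappa_j*\kappa_{j+1}*\dots*\kappa_J,\qquad-J\le j\le J.
\end{align*}
Then $\varphi_j$ is an even probability density supported in $[-6\delta_j,6\delta_j]^n$, and $\|\nabla^i\varphi_j\|_1\lesssim\delta_j^{-i}$. In this subsection and the next, sums over $j$ run over $-J\le j<J$, and no constant depends on $J$ or $G$. We also put
\begin{align*}
\phi(t)=\frac t{1+t},\qquad\lambda(t)=t\phi'(t)=\frac t{(1+t)^2}\approx\min(t,1/t).
\end{align*}
Observe that $\lambda(ct)\le\max(c,1/c)\lambda(t)$ and $\phi(2t)-\phi(t)\geq\lambda(t)/2$.

\begin{theorem}\label{weighted}
There is $R$, depending only on $\A$, $\ell$, $s$ and $q$, such that, for every $g\in L^1(\R^n;E)$, the functions $g_j=\varphi_j*g$ satisfy
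\begin{align*}
\sum_j\int\lambda(w_j)|g_{j+1}|\le C_R\Big(\|g\|_1+\sum_j\int b_j|\B^*g_{j+1}|\Big),
\end{align*}
where $b_j=\delta_j^m\sum_{Q\in\mathcal D_j\textnormal{ active}}\lambda(w_Q)\one_{3Q}$.
\end{theorem}

\begin{proof}
Since $g_j=\kappa_j*g_{j+1}$, the functions $D_j=\kappa_j*|g_{j+1}|-|g_j|$ are nonnegative, and
\begin{align}\label{defect}
\sum_j\int D_j=\|g_J\|_1-\|g_{-J}\|_1\le\|g\|_1.
\end{align}
Fix $j$ and write $\rho=|g_{j+1}|$. For $Q\in\mathcal D_j$, let
\begin{align*}
\varepsilon_Q=\int_QD_j+\delta_j^m\int_{3Q}|\B^*g_{j+1}|
\end{align*}
if $Q$ is active, and let $\varepsilon_Q=0$ otherwise. We claim that
\begin{align}\label{decay}
\int_Qw_{j+1}\rho\le w_Q\big(CR^{-\gamma}\rho(3Q)+C_R\varepsilon_Q\big).
\end{align}

If $Q$ is not active, then $w_{j+1}\le2H^2R^{-s}w_Q$ on $Q$, and \eqref{decay} holds because $\gamma\le s$. Suppose that $Q$ is active. Choose $x\in Q$ with $|Q|D_j(x)\le\int_QD_j$, and a unit vector $e$ with $e\cdot g_j(x)=|g_j(x)|$. Then $D_j(x)=\kappa_j*(\rho-e\cdot g_{j+1})(x)$. Since $\kappa_j(x-\cdot)\gtrsim|Q|^{-1}$ on $3Q$, we get
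\begin{align*}
\int_{3Q}(\rho-e\cdot g_{j+1})\le C\int_QD_j.
\end{align*}
Let $Q'$ run over the cubes of $\mathcal D_{j+1}$ contained in $Q$. Lemma~\ref{onestep} and Lemma~\ref{weights}\,(i), (iii) give, respectively,
\begin{align*}
\Big(\sum_{Q'}\rho(Q')^{q'}\Big)^{1/q'}&\le CR^{-\ell/q}\rho(3Q)+C_R\varepsilon_Q,\\
\Big(\sum_{Q'}\sup_{Q'}w_{j+1}^q\Big)^{1/q}&\le H\Big(\frac{R^n}{|Q|}\int_Qw_{j+1}^q\Big)^{1/q}\le CR^{n/q-s}w_Q.
\end{align*}
H\"older's inequality now yields \eqref{decay}.

Consider the numbers $I_j=\int\phi(w_j)|g_j|$, which lie in $[0,\|g\|_1]$, and put $t_Q=w_Q/(2H)$. By Lemma~\ref{weights}\,(i), we have $\kappa_j*\phi(w_j)\geq\phi(2t_Q)$ on $Q$. Since $|g_j|=\kappa_j*\rho-D_j$ and $\phi\le1$, it follows that
\begin{align*}
I_j\geq\sum_{Q\in\mathcal D_j}\phi(2t_Q)\rho(Q)-\int D_j.
\end{align*}
By concavity, $\phi(t)\le\phi(t_Q)+\phi'(t_Q)t$ for all $t\geq0$. As $\phi'(t_Q)w_Q=2H\lambda(t_Q)$, we get from \eqref{decay} that
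\begin{align*}
I_{j+1}\le\sum_{Q\in\mathcal D_j}\Big(\phi(t_Q)\rho(Q)+\lambda(t_Q)\big(CR^{-\gamma}\rho(3Q)+C_R\varepsilon_Q\big)\Big).
\end{align*}
All these sums are finite. Subtracting, we obtain
\begin{align*}
\frac12\sum_Q\lambda(t_Q)\rho(Q)\le I_j-I_{j+1}+\int D_j+\sum_Q\lambda(t_Q)\big(CR^{-\gamma}\rho(3Q)+C_R\varepsilon_Q\big).
\end{align*}
The values of $\lambda(t_Q)$ on adjacent cubes differ by a factor of at most $H$, so that $\sum_Q\lambda(t_Q)\rho(3Q)\le3^nH\sum_Q\lambda(t_Q)\rho(Q)$. We now fix $R$ with $3^nHCR^{-\gamma}\le1/4$, and absorb this term into the left side. Finally, we sum over $j$. The terms $I_j-I_{j+1}$ telescope, and all the terms containing $D_j$ are controlled by \eqref{defect}, since $\lambda\le1$. As $\lambda(t_Q)\approx\lambda(w_Q)\approx\lambda(w_j)$ on $Q$, the theorem follows.
\end{proof}

From now on, implicit constants may depend on $R$. We shall use Theorem~\ref{weighted} in its dual form.

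\begin{corollary}\label{correct}
Let $\Gamma_j$ be $E$-valued functions, with spectrum in $|\xi|\le2c_n/\delta_{j+1}$, such that $|\Gamma_j|\le\lambda(w_j)$. Then there are smooth functions $\psi_j$ satisfying
\begin{align*}
\Big\|\sum_j(\Gamma_j-\B\psi_j)\Big\|_\infty\lesssim1,\qquad|\nabla^i\B\psi_j|\le C_i\,\delta_j^{s-i}a_j,\quad i\geq0.
\end{align*}
\end{corollary}

\begin{proof}
For $|\xi|\le4c_n/\delta_{j+1}$ we have $\widehat\varphi_{j+1}(\xi)=\int\cos(x\cdot\xi)\varphi_{j+1}(x)\,dx\geq\cos1$. Moreover, $|\nabla^i\widehat\varphi_{j+1}|\lesssim\delta_{j+1}^i$. Dividing a smooth cutoff by $\widehat\varphi_{j+1}$, we can write $\Gamma_j=\varphi_{j+1}*k_j*\Gamma_j$, where $|k_j(x)|\lesssim\delta_j^{-n}(1+|x|/\delta_j)^{-2n-2}$. By Lemma~\ref{weights}\,(i), $|k_j*\Gamma_j|\lesssim\lambda(w_j)$. Thus, for all $g\in L^1$,
\begin{align*}
\Big|\int g\cdot\sum_j\Gamma_j\Big|\lesssim\sum_j\int\lambda(w_j)|g_{j+1}|\lesssim\|g\|_1+\sum_j\int b_j|\B^*g_{j+1}|.
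\end{align*}
We apply the Hahn--Banach theorem in the finite product $L^1(dx)\times\prod_jL^1(b_j\,dx)$. It gives functions $W$ and $h_j$, with $|W|\lesssim1$ and $|h_j|\lesssim b_j$, such that
\begin{align*}
\int g\cdot\sum_j\Gamma_j=\int g\cdot W+\sum_j\int h_j\cdot\B^*g_{j+1},\qquad g\in L^1.
\end{align*}
That is, $\sum_j(\Gamma_j-\B\psi_j)=W$, with $\psi_j=\varphi_{j+1}*h_j$. The bounds for the derivatives hold because $\lambda(w_Q)\le\delta_j^sG_Q$ and $3Q+\operatorname{supp}\varphi_{j+1}\subset9Q$.
\end{proof}

\subsection{Sufficient conditions}
The solution we construct follows $F$ where $w_j$ is small, and $U$ where $w_j$ is large. The errors are of size $\lambda(w_j)$, so Corollary~\ref{correct} applies to them.

\begin{theorem}\label{main}
Let $\A$ be an operator of constant rank satisfying $(C_\ell)$. Then $\A$ is simultaneously solvable in each of the following spaces:
\begin{enumerate}[(i)]
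\item $\dot F^s_{p,r}$, with $1<p<\infty$, $1\le r\le\infty$ and $sp>n-\ell$;
\item $\dot W^1X$, with $X$ an r.i.\ space such that $0<\underline\alpha_X\le\overline\alpha_X<1/(n-\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we can choose $q>1$ with $sq>n-\ell$ and $q\overline\alpha_X<1$. Let $R$ be given by Theorem~\ref{weighted}. Let $U$ and $F$ be as in Definition~\ref{defSS}, with $\|U\|_\infty=1$. We take $G=\sup_{k\in\mathbb Z}\delta_k^{-s}|\Delta_kF|$ in case (i), and $G=|\nabla F|$ in case (ii). Then
\begin{align}\label{MG}
\|M_qG\|_X\lesssim\|F\|_\X.
\end{align}
Since $U$ is bounded, $\A P_JU\to\A U$ in the sense of distributions. If $G=0$, this gives $\A U=0$, and we take $Y=0$. So we assume that $G\neq0$.

Let $\Pi(\xi)$ be the orthogonal projection onto $(\ker\A(\xi))^\perp$. Let $\Theta(\xi)$ be the Moore--Penrose inverse of $\B(i\xi)$. By the constant rank assumption both are smooth off the origin, and they are homogeneous of degrees $0$ and $-m$. We put
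\begin{align*}
V_j=\Pi(D)\Delta_jU=\Pi(D)\Delta_jF,\qquad\Psi_j=\Theta(D)\Delta_jU.
\end{align*}
The two expressions for $V_j$ agree because $\A U=\A F$. The first one gives $|V_j|\lesssim1$, and the second one gives $|V_j|\lesssim\delta_j^sK_j*G\lesssim w_j$. Thus,
\begin{align}\label{pieces}
\B\Psi_j=\Delta_jU-V_j,\qquad|V_j|\lesssim\min(1,w_j),\qquad|\nabla^i\Psi_j|\lesssim\delta_j^{m-i}.
\end{align}

Next, let $\theta_j=\min(1,w_j^2)$ and $\chi_j=S_j\theta_j$. Note that $0\le1-\theta_j\le\min(1,w_j^{-2})$. By Lemma~\ref{weights}\,(i) and the rapid decay of the kernel of $S_j$, we have, for $i\geq0$,
\begin{align}\label{chi}
\delta_j^i|\nabla^i\chi_j|\lesssim\min(1,w_j^2),\qquad\delta_j^i|\nabla^i(1-\chi_j)|\lesssim\min(1,w_j^{-2}).
\end{align}
Since $w_{j+1}\approx w_j$, by Lemma~\ref{weights}\,(ii), these two bounds imply that
\begin{align}\label{chi2}
|\chi_j-\chi_{j+1}|\lesssim\lambda(w_j),\qquad\delta_j^i|\nabla^i\chi_j|\lesssim\lambda(w_j),\quad i\geq1.
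\end{align}
The identity in \eqref{pieces} yields
\begin{align}\label{telescope}
V_j+\B(\chi_j\Psi_j)=\chi_{j+1}S_{j+1}U-\chi_jS_jU+\Gamma_j,
\end{align}
where
\begin{align*}
\Gamma_j=(1-\chi_j)V_j+(\chi_j-\chi_{j+1})S_{j+1}U+\big(\B(\chi_j\Psi_j)-\chi_j\B\Psi_j\big).
\end{align*}
By \eqref{pieces}, \eqref{chi} and \eqref{chi2}, each of the three terms is $O(\lambda(w_j))$. Every factor has spectrum in $|\xi|\le c_n/\delta_{j+1}$. Hence Corollary~\ref{correct} applies to a fixed multiple of $(\Gamma_j)$. With the resulting $\psi_j$, we define
\begin{align*}
Z_j=\B(\chi_j\Psi_j-\psi_j),\qquad Y_J=\sum_j(V_j+Z_j)=\Pi(D)P_JF+\sum_jZ_j.
\end{align*}
Since $\A\B=0$, we have $\A Y_J=\A P_JU$. Summing \eqref{telescope}, we get
\begin{align*}
Y_J=\chi_JS_JU-\chi_{-J}S_{-J}U+\sum_j(\Gamma_j-\B\psi_j),
\end{align*}
and therefore $\|Y_J\|_\infty\lesssim1$.

It remains to estimate $Y_J$ in $\X$. By \eqref{pieces}, \eqref{chi} and Corollary~\ref{correct},
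\begin{align*}
|\nabla^iZ_j|\lesssim\delta_j^{s-i}\big(\delta_j^{-s}\theta_j+a_j\big).
\end{align*}
Since $w_j\lesssim\delta_j^sM_qG$, summing two geometric series we find that
\begin{align*}
\sum_j\delta_j^{-s}\theta_j\lesssim\sum_j\min\big(\delta_j^{-s},\delta_j^s(M_qG)^2\big)\lesssim M_qG.
\end{align*}
Now Lemma~\ref{synth}, Lemma~\ref{weights}\,(iv), \eqref{MG} and (P1) give $\|Y_J\|_\X\lesssim\|F\|_\X$. A subsequence of $(Y_J)$ converges weakly-$*$ in $L^\infty$ and, by (P2), its limit satisfies \eqref{SS}.
\end{proof}

For the divergence, the existence of a bounded solution is expressed by the finiteness of
\begin{align*}
\|f\|_*=\sup\Big\{\Big|\int fu\Big|:u\in C_c^\infty,\ \|\nabla u\|_1\le1\Big\}.
\end{align*}

\begin{corollary}\label{cordiv}
Let $X$ be an r.i.\ space with nontrivial Boyd indices. If $f\in X$ and $\|f\|_*<\infty$, then the equation $\dv Y=f$ has a solution with
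\begin{align*}
\|Y\|_\infty\lesssim\|f\|_*,\qquad\|\nabla Y\|_X\lesssim\|f\|_X.
\end{align*}
Every solution satisfies the reverse inequalities.
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, $f=\dv U$ with $\|U\|_\infty=\|f\|_*$. The matrix field $\nabla^2\Delta^{-1}f$ is the gradient of a field $F$, with $\dv F=f$ and $\|\nabla F\|_X\lesssim\|f\|_X$. We apply Theorem~\ref{main}\,(ii) with $\ell=n-1$. The last assertion is obvious.
\end{proof}

\begin{remark}
Each embedding of $\dot W^1L^1$ gives a bound for $\|f\|_*$. By \eqref{GN}, it is controlled by $\|f\|_{L^{n,\infty}}$ and by $\operatorname{ess\,sup}_{\widehat x_k}\int|f|\,dx_k$. By the theorem of Meyers and Ziemer~\cite{MZ}, it is controlled by $\sup_{x,t}t^{1-n}\int_{B(x,t)}|f|$. The case $X=L^n$ of Corollary~\ref{cordiv} is the estimate of \cite{BB1}.

Note also that the construction depends on $X$ only through $q$. Hence, for a fixed $q>1$, a single solution works for all the spaces with $\overline\alpha_X<1/q$ that contain $f$.
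\end{remark}

\subsection{Characterization of the optimal exponents}
For Hodge systems, the condition in Theorem~\ref{main}\,(i) is also necessary.

\begin{theorem}\label{sharp}
Let $1\le\ell\le n-1$, $s>0$, $1<p<\infty$ and $1\le r\le\infty$. Let $\A=d$ act on $\ell$-forms, and let $\X=\dot F^s_{p,r}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $d$ is simultaneously solvable in $\X$;
\item \eqref{SS} has a solution whenever $U,F\in C_c^\infty$ and $dU=dF$;
\item $sp>n-\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} and Remark~\ref{examples} show that (iii) implies (i), and clearly (i) implies (ii). We assume that $sp\le n-\ell$ and disprove (ii). The example lives near a Cantor family of parallel $\ell$-planes. We write $x=(y,z)\in\R^\ell\times\R^{n-\ell}$.

Take $R=3T$, with $T$ an integer so large that $\tau=R^{sp}\geq3^{n-\ell}$. Starting from the unit cube $\Omega_0\subset\R^{n-\ell}$, we define sets $\Omega_k$, each a union of $n_k$ cubes of side $R^{-k}$. Divide each cube of $\Omega_k$ into $T^{n-\ell}$ equal cubes $Q$. To form $\Omega_{k+1}$, keep either all the cubes $\frac13Q$, or one of them in each cube of $\Omega_k$. Since $1\le R^{n-\ell-sp}\le T^{n-\ell}$, these choices can be made so that $n_k\approx R^{k(n-\ell-sp)}$. Then $|\Omega_k|\approx\tau^{-k}$. For $k\geq1$, let $\chi_k(z)$ be a smooth function supported in $\Omega_{k-1}$, equal to $1$ on $\Omega_k$, with $0\le\chi_k\le1$ and $|\nabla^i\chi_k|\lesssim R^{ki}$.

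Let $\zeta(y)=\zeta_1(y_1)\zeta_2(y_2,\dots,y_\ell)$ be a product of smooth compactly supported probability densities, where $\zeta_1$ is a mollification of $(2\pi)^{-1}\one_{[0,2\pi]}$. The integral of a $2\pi$-periodic function against $\zeta_1$ is then its mean value. Let $B\subset\R^\ell$ be a cube containing the support of $\zeta$, and let $\eta\in C_c^\infty(\R^\ell)$ equal $1$ on $B$. Put $\omega'=dy_2\wedge\dots\wedge dy_\ell$ and $\omega=dy_1\wedge\omega'$. (If $\ell=1$, then $\zeta_2=1$ and $\omega'=1$.) For a large integer $L$ and $N=L^4$, we define
\begin{align*}
F&=\eta(y)\sum_{j=1}^N\cos(R^jy_1)\sum_{k=j+1}^{j+L}\chi_k(z)\,\omega,\\
U&=F-L\,d\Big(\eta(y)\sum_{j=1}^NR^{-j}\sin(R^jy_1)\chi_j(z)\,\omega'\Big).
\end{align*}
These forms belong to $C_c^\infty$, and $dU=dF$. The constants below do not depend on $L$.

We first estimate $U$. We have
\begin{align*}
U=\eta\sum_{j=1}^N\cos(R^jy_1)\sum_{k=j+1}^{j+L}(\chi_k-\chi_j)\,\omega-L\sum_{j=1}^NR^{-j}\sin(R^jy_1)\,d(\eta\chi_j)\wedge\omega'.
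\end{align*}
For each $z$, the sequence $\chi_k(z)$ is identically $1$ or has the form $1,\dots,1,t,0,0,\dots$ So at most $L+1$ values of $j$ contribute to the first sum. Moreover, $\nabla\chi_j(z)\ne0$ for at most one $j$. Hence,
\begin{align}\label{exU}
\|U\|_\infty\lesssim L^2.
\end{align}

Next we estimate $F$. Write $F=\sum_{k=2}^{N+L}F_k$, where $F_k=\eta\chi_kT_k\,\omega$ and $T_k$ is a sum of at most $L$ distinct functions $\cos(R^jy_1)$, with $j<k$. For $i\geq1$ we have $|\nabla^iT_k|\lesssim R^{ki}$. Thus $|\nabla^iF_k|\lesssim R^{k(i-s)}f_k$ for $i\ge0$, where
\begin{align*}
f_k=R^{ks}(1+|T_k|)\one_{\operatorname{supp}\eta\times\Omega_{k-1}}.
\end{align*}
Since $|T_k|\le L$ and $T_k^2$ has mean at most $L$, the mean of $|T_k|^{2p}$ is at most $L^{2p-1}$. Therefore $\|f_k\|_t\lesssim L^{1-1/(2p)}\tau^{k(1/p-1/t)}$ for $t=1$ and $t=2p$. Lemmas~\ref{synth} and \ref{Jmethod} give
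\begin{align}\label{exF}
\|F\|_\X\lesssim L^{1-1/(2p)}N^{1/p}.
\end{align}

Now let $\mu$ be the normalized Lebesgue measure on $\Omega_{N+L}$. For a bounded form $Z$, whose coefficient of $\omega$ is $Z_\omega$, we put
\begin{align*}
\Lambda_j(Z)=\iint Z_\omega(y,z)\cos(R^jy_1)\zeta(y)\,dy\,d\mu(z),\qquad\Lambda=\sum_{j=1}^N\Lambda_j.
\end{align*}
By orthogonality,
\begin{align}\label{exL}
\Lambda(F)=LN/2,\qquad|\Lambda(Z)|\le N^{1/2}\|Z\|_\infty.
\end{align}
We claim that
\begin{align}\label{exZ}
|\Lambda(Z)|\lesssim N^{1/p'}\|Z\|_\X,\qquad\text{if $Z$ is bounded and }dZ=0.
\end{align}

Let $G=\sup_kR^{ks}|\Delta_kZ|$ and $\nu=\one_B\,dy\otimes\mu$. The function $\cos(R^jy_1)\zeta(y)$ is the derivative in $y_1$ of a function of size $O(R^{-j})$ supported in $B$. Hence $|\Lambda_j(V)|\lesssim R^{-j}\int|\nabla V|\,d\nu$ for smooth $V$. In particular, $\Lambda_j(S_kZ)\to0$ as $k\to-\infty$, so that $\Lambda_j(Z)=\sum_{k\in\mathbb Z}\Lambda_j(\Delta_kZ)$. On the other hand, the coefficient of $\omega$ in an exact form $d\Phi$ involves only derivatives in $y$. Integrating by parts, we get $|\Lambda_j(d\Phi)|\lesssim R^j\int|\Phi|\,d\nu$.

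Since $Z$ is closed, $\Delta_kZ=d\Phi_k$, with $\Phi_k=d^*(-\Delta)^{-1}\Delta_kZ$. Moreover,
\begin{align*}
R^{-k}|\nabla\Delta_kZ|+R^k|\Phi_k|\lesssim R^{-ks}K_k*G.
\end{align*}
We use the first bound for $\Lambda_j$ when $k\le j$, and the second one when $k>j$. This yields
\begin{align*}
|\Lambda(Z)|\lesssim\int G\sum_{k\in\mathbb Z}\beta_kR^{-ks}K_k*\nu,\qquad\beta_k=\sum_{j=1}^NR^{-|j-k|}.
\end{align*}
Each cube of $\Omega_k$, $k\le N+L$, has $\mu$-measure $1/n_k$. It follows that $\nu(B(x,t))\lesssim t^{n-sp}$ for all $x$ and all $t>0$. Thus $\|K_k*\nu\|_\infty\lesssim\tau^k$, while $\|K_k*\nu\|_1\lesssim1$. We apply Lemma~\ref{Jmethod}, with $p'$ in place of $p$, $t_0=1$ and $t_1=\infty$. It bounds the $L^{p'}$ norm of the sum over $k$ by $C\|(\beta_k)\|_{\ell^{p'}}\lesssim N^{1/p'}$. Since $\|G\|_p\le\|Z\|_\X$, this proves \eqref{exZ}.

Finally, suppose that $Y$ satisfies \eqref{SS}. Then $F-Y$ is bounded and closed. By \eqref{exU}--\eqref{exZ},
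\begin{align*}
LN/2=\Lambda(Y)+\Lambda(F-Y)\lesssim L^2N^{1/2}+L^{1-1/(2p)}N=\big(1+L^{1-1/(2p)}\big)N,
\end{align*}
which is false for large $L$.
\end{proof}

\section{Sobolev embeddings in sum spaces}\label{sec:sum}

We now extend \eqref{DS} to errors of negative order, and compare the result with \eqref{GN} and \eqref{BB}. The duality we use is the one for $K$-closed couples, due to Pisier~\cite{Pi}.

Let $\mathcal S_0$ be the space of Schwartz functions whose spectrum is a compact subset of $\R^n\setminus\{0\}$. For a tempered distribution $h$, put
\begin{align*}
\|h\|_{\X^*}=\sup\{|\langle h,Y\rangle|:Y\in\mathcal S_0,\ \|Y\|_\X\le1\}.
\end{align*}

\begin{theorem}\label{split}
Let $\X=\dot W^1X$, or let $\X=\dot F^s_{p,r}$ with $sp>1$. Let $u$ be a tempered distribution such that $\nabla u=g+h$, with $g\in\M$ and $\|h\|_{\X^*}<\infty$. Then $u=u_1+u_2$, where
\begin{align*}
\|\nabla u_1\|_\M\lesssim\|g\|_\M,\qquad\|\nabla u_2\|_{\X^*}\lesssim\|h\|_{\X^*}.
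\end{align*}
If $\X=\dot F^s_{p,r}$ with $0<sp\le1$, this is false, even if we take $g\in L^1$ and ask only that
\begin{align}\label{weak}
\|\nabla u_1\|_\M+\|\nabla u_2\|_{\X^*}\lesssim\|g\|_1+\|h\|_{\X^*}.
\end{align}
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the space of divergence free fields in $\mathcal S_0$. We shall use twice the following form of the Hahn--Banach theorem: a linear functional dominated by a sum of two seminorms is a sum of two functionals, each dominated by one of them.

For the first part, we begin by showing that if $U,F\in\mathcal S_0$ and $U-F\in\mathcal N$, then \eqref{SS} has a solution in $\mathcal S_0$. Take $Y$ from Theorem~\ref{main} and replace it by $P_JY$, with $J$ so large that $P_JU=U$. Then $Y-U=\B\Phi$, where $\Phi=\Theta(D)(Y-U)$. By (P3), $Y$, $\Phi$ and all their derivatives lie in $L^\infty\cap X$. Let $\eta$ be a Schwartz function with compact spectrum and $|\eta|\le\eta(0)=1$, and put $\eta_\epsilon=\eta(\epsilon\,\cdot)$. For small $\epsilon$, the field $Y_\epsilon=U+\B(\eta_\epsilon\Phi)$ belongs to $U+\mathcal N$. The difference
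\begin{align*}
Y_\epsilon-\eta_\epsilon Y=(1-\eta_\epsilon)U+\big(\B(\eta_\epsilon\Phi)-\eta_\epsilon\B\Phi\big)
\end{align*}
tends to $0$ in $L^\infty\cap X$, and so in $\X$, by (P3). Also, $\limsup_{\epsilon\to0}\|\eta_\epsilon Y\|_\X\le\|Y\|_\X$. This follows from the Leibniz rule for $\dot W^1X$, and from (P3) and dominated convergence for $\dot F^s_{p,r}$. Hence $Y_\epsilon$ satisfies \eqref{SS} for small $\epsilon$.

Since $\nabla u$ annihilates $\mathcal N$, we deduce that, for every $V\in\mathcal S_0$,
\begin{align*}
|\langle\nabla u,V\rangle|\lesssim\|g\|_\M\inf_{U\in V+\mathcal N}\|U\|_\infty+\|h\|_{\X^*}\inf_{F\in V+\mathcal N}\|F\|_\X.
\end{align*}
Accordingly, $\nabla u=\Lambda_1+\Lambda_2$ on $\mathcal S_0$, where both functionals vanish on $\mathcal N$, and
\begin{align*}
|\Lambda_1(V)|\lesssim\|g\|_\M\|V\|_\infty,\qquad|\Lambda_2(V)|\lesssim\|h\|_{\X^*}\|V\|_\X.
\end{align*}
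Thus $\Lambda_1$ is given by a measure of norm at most $C\|g\|_\M$. The Fourier transform of its curl is continuous and vanishes off the origin, so this measure is a gradient $\nabla u_1$. It suffices to put $u_2=u-u_1$.

For the second part, suppose that \eqref{weak} can always be achieved. Let $U,F\in\mathcal S_0$, with $U-F\in\mathcal N$. Let $\varrho$ be the distance from $U$ to $\mathcal N$ in the norm $\|\cdot\|_\infty+\|\cdot\|_\X$. There is a functional $\Lambda_1+\Lambda_2$ on $\mathcal S_0$ which vanishes on $\mathcal N$ and equals $\varrho$ at $U$, with $|\Lambda_1|\le\|\cdot\|_\infty$ and $|\Lambda_2|\le\|\cdot\|_\X$. Choose $J$ with $P_JU=U$. Then $g=\Lambda_1\circ P_J$ and $h=\Lambda_2\circ P_J$ are tempered distributions, with $\|g\|_1+\|h\|_{\X^*}\lesssim1$. Their sum annihilates all divergence free Schwartz fields, so it is a gradient $\nabla u$. By \eqref{weak},
\begin{align*}
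\varrho=\langle\nabla u,U\rangle=\langle\nabla u_1,U\rangle+\langle\nabla u_2,F\rangle\lesssim\|U\|_\infty+\|F\|_\X.
\end{align*}
Now let $U,F\in C_c^\infty$ have the same divergence. We apply this estimate to $P_JU$ and $P_JF$, and let $J\to\infty$. By (P2), we get $Y$ with $\dv Y=\dv U$ and
\begin{align*}
\|Y\|_\infty+\|Y\|_\X\lesssim\|U\|_\infty+\|F\|_\X.
\end{align*}
Since $sp\neq n$, a preliminary dilation makes the two terms on the right comparable, unless one of them is zero, in which case we take $Y=0$. So \eqref{SS} holds, which contradicts Theorem~\ref{sharp} with $\ell=n-1$.
\end{proof}

If $\X=\dot W^{s,p}$, then $\|\cdot\|_{\X^*}$ is the seminorm of $\dot W^{-s,p'}$, and $\|\nabla u\|_{\X^*}\approx\|u\|_{\dot W^{1-s,p'}}$. This gives the exact range for the homogeneous estimates of the form \eqref{BBq}.

\begin{corollary}
Let $s>0$ and $1<p<\infty$. The inequality
\begin{align*}
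\|u\|_{\dot{BV}+\dot W^{1-s,p'}}\lesssim\|\nabla u\|_{L^1+\dot W^{-s,p'}}
\end{align*}
holds if and only if $sp>1$. In particular, $\|u\|_{\dot{BV}+\dot H^{1-s}}\lesssim\|\nabla u\|_{L^1+\dot H^{-s}}$ holds if and only if $s>1/2$.
\end{corollary}

In the r.i.\ scale we obtain a mixed norm embedding.

\begin{corollary}\label{mixed}
Let $X$ be an r.i.\ space with nontrivial Boyd indices. Suppose that $\nabla u=g+\dv h$, where $g\in\M$ and $h$ is a matrix field in $X$. Then $u=c+u_1+u_2$, where $c$ is a constant and
\begin{align*}
\|u_1\|_{\mathcal R(L^1,L^\infty)}\lesssim\|\nabla u_1\|_\M\lesssim\|g\|_\M,\qquad\|u_2\|_X\lesssim\|h\|_X.
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{split} with $\X=\dot W^1X'$. If $f$ is bounded and compactly supported, then
\begin{align*}
|\langle P_Ju_2,f\rangle|=|\langle\nabla u_2,\nabla\Delta^{-1}P_Jf\rangle|\lesssim\|h\|_X\|f\|_{X'}.
\end{align*}
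Hence a subsequence of $(P_Ju_2)$ converges weakly in $L^{p_0}+L^{p_1}$ to a function $v$ with $\|v\|_X\lesssim\|h\|_X$, and $u_2-v$ is a polynomial. Its gradient lies in $\M+\dv X$, so $S_j\nabla(u_2-v)\to0$ as $j\to-\infty$. Since $S_j$ fixes polynomials, $u_2-v$ is constant.

After subtracting a constant, we also have $u_1\in L^{n'}$. On almost every line parallel to an axis, $|u_1|$ is then essentially bounded by the variation of $u_1$ on that line. Integrating over the lines gives the mixed norm estimate.
\end{proof}

\begin{remark}
For $h=0$ we recover the first embedding in \eqref{GN}, and for $X=L^{n'}$ we recover \eqref{BB}. For $n'<p<\infty$ we get, modulo constants,
\begin{align*}
\{u:\nabla u\in L^1+\dv L^p\}\hookrightarrow\mathcal R(L^1,L^\infty)+L^p\underset{\neq}{\hookrightarrow}L^{n',1}+L^p.
\end{align*}
The last embedding is strict, by an example like the one in \cite[Section~3]{CS}. Take $u(x)=v(x_n)\one_{[0,1]^n}(x)$, with $v\in L^{n',1}(0,1)\setminus L^p(0,1)$. A function in the middle space is locally in $L^p$ on almost every line parallel to the $n$th axis, and $u$ is not.
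\end{remark}

Our last application is to Korn's inequality for fields that are not gradients. Garroni, Leoni and Ponsiglione~\cite{GLP} for $n=2$, and Conti and Garroni~\cite{CG} in higher dimensions, bound the distance in $L^{n'}$ from such a field to a constant skew-symmetric matrix, in terms of the sum of the norms of its symmetric part and of its curl. On $\R^n$ we can separate the two contributions, for every exponent $1<p<\infty$.

\begin{corollary}
Let $X$ be an r.i.\ space with nontrivial Boyd indices. Let $\beta$ be a locally integrable $n\times n$ matrix field, whose symmetric part $\varepsilon$ lies in $X$ and whose row-wise curl is a finite measure. Then there is a skew-symmetric field $W$ such that
\begin{align*}
\|\beta-W\|_X\lesssim\|\varepsilon\|_X,\qquad\|\nabla W\|_\M\lesssim\|\operatorname{curl}\beta\|_\M.
\end{align*}
\end{corollary}

\begin{proof}
Let $\omega=\beta-\varepsilon$ and $c_{ijk}=\partial_k\beta_{ij}-\partial_j\beta_{ik}$. Then
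\begin{align*}
\partial_k\omega_{ij}=\tfrac12(c_{ijk}-c_{jik}-c_{kij})+\partial_j\varepsilon_{ik}-\partial_i\varepsilon_{jk}.
\end{align*}
For $i<j$, apply Corollary~\ref{mixed} to $u=\omega_{ij}$, and put $W_{ij}=-W_{ji}=c+u_1$.
\end{proof}

\end{document}
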